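\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,esint}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Large critical data for surface growth]{Global existence for large data in the largest critical space for a surface growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{surface growth, critical space, large data, entropy, uniqueness}

\begin{abstract}
We prove that in every dimension the equation $\partial_th+\Delta^2h+\Delta|\nabla h|^2=0$ has a global weak solution for every initial condition in the critical space of Bl\"omker and Romito, without restriction on its size. The solution satisfies a scale invariant bound of Koch--Tataru type, and this property characterises the space. For small data we obtain uniqueness among all mild solutions, including large ones. In dimension one we find the sharp form of the bound. Smoothness and uniqueness for large data are not obtained.
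\end{abstract}
\maketitle

\section{Introduction}

Continuum models describe a growing film by its height $h(t,x)$, which is driven by a current of particles along the surface. One of the basic models is
\begin{equation}\label{e:sg}
\partial_th+\Delta^2h+\Delta|\nabla h|^2=0 .
\end{equation}
It has been used for the deposition of amorphous films \cite{RLH} and for the meandering of steps on a crystal surface \cite{FV}. We study it on $\R^d$, periodic solutions included, for any $d\ge1$.

The known existence results are of two kinds. Global weak solutions on bounded domains are obtained from a Lyapunov functional, which has to be finite initially. In dimension one this is the $L^2$ norm, see \cite{BGR,SW,BFR}. Winkler \cite{Win} used the entropy $\int e^h$ to treat bounded data on bounded convex domains for $d\le3$. Regularity of such solutions has been studied in \cite{BR09,OR,BOS,CLW}, and it remains open even for $d=1$; see \cite{Lee} for a recent account.

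The second kind of result is perturbative. Bl\"omker and Romito \cite{BR12}, adapting the method of Koch and Tataru \cite{KT}, found a critical space $\B\supset BMO$ in which small data give rise to global smooth solutions, for $d\le3$. Local solutions exist if the data are small at small scales. Related equations are treated in \cite{LM}. An element of $\B$ need not be a function, so a large one is out of reach of both methods. For the Navier--Stokes equations, weak solutions with large data in non-endpoint critical Besov spaces are constructed in \cite{AB}.

We call $h$ a \emph{weak solution} on $[0,T)$ with initial condition $h_0$ if $h$ and $\nabla h$ belong to $L^2_\loc([0,T)\times\R^d)$ and, for almost every $t$,
\begin{equation}\label{e:weak}
h(t)=h_0-\Delta\int_0^t\bigl(\Delta h+|\nabla h|^2\bigr)\,ds
\end{equation}
in the sense of distributions. This is equivalent to the formulation with space--time test functions in \cite{BR12}. The scaling $h(\lambda^4t,\lambda x)$ preserves \eqref{e:sg}, and the invariant form of the integrability condition is the finiteness of
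\begin{equation}\label{e:X0}
\|h\|_{\X^0_R}=\sup_{x\in\R^d,\ r\le R}\Bigl(\frac1{r^{d+2}}\int_0^{r^4}\!\!\int_{B_r(x)}|\nabla h|^2\,dy\,dt\Bigr)^{1/2},\qquad 0<R\le\infty .
\end{equation}

Our main result, Theorem \ref{t:main}, removes the smallness condition and the restriction on the dimension from the existence of solutions in this class. \emph{Every} $h_0\in\B$ has a global weak solution with
\[
\|h\|_{\X^0_\infty}\le C(1+\|h_0\|_{\B})^N ,
\]
and the same holds for the local norms. Conversely, the initial condition of any weak solution in $\X^0_\infty$ lies in $\B$. So $\B$ is exactly the set of data for which the nonlinear problem is solvable in $\X^0_\infty$. For $d=1$ we show that the best possible bound is of order $\min\{\|h_0\|_\B,\|h_0\|_\B^{3/4}\}$ (Theorem \ref{t:one}).

We also prove that for small data there is only one mild solution, without assuming that the solution is small (Theorem \ref{t:unique}). Uniqueness is stated in this form in \cite[Theorem 4.3]{BR12}, but the contraction argument gives it only in a small ball. The difference matters: for the Navier--Stokes equations, Cheskidov, Dai and Palasek \cite{CDP} have constructed non-zero solutions in the Koch--Tataru class that start from zero.

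We do not prove that the solutions with large data are smooth, or unique in a suitable subclass. In $\X^0_\infty$ itself uniqueness fails (Example \ref{x:nonunique}). For $d\ge2$ we do not know the best exponent $N$.

The difficulty is that an element of $\B$ can add a fixed amount to the height at each dyadic scale. Monotonicity of the entropy is therefore not enough, and one has to show that high peaks actually decay. To this end we modify the entropy by a concave function of a Newtonian-type potential of $h$. Its dissipation then controls $|\nabla h|^2$ also where $e^h$ is very small. The exponential entropy and the implicit time discretisation are taken from \cite{SW,Win}, and the splitting used in Lemma \ref{l:potential} is that of Hedberg \cite{Hed}.

Section \ref{s:spaces} introduces the spaces and Section \ref{s:examples} gives examples. The a priori bound is proved in Section \ref{s:entropy}. It is applied to existence in Section \ref{s:existence}, to uniqueness in Section \ref{s:unique}, and to the one-dimensional problem in Section \ref{s:one}.

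\section{Function spaces}\label{s:spaces}

Constants $c,C,C_1,\dots$ are positive and depend only on $d$. Constants denoted by $K$ may depend on other quantities, specified in each proof. We write $\jp x=(1+|x|^2)^{1/2}$, and $\fint$ denotes an average.

Let $A=\Delta^2$. The kernel of $e^{-tA}$ is a rescaled Schwartz function. As in \cite{BR12}, for $0<R\le\infty$ and a tempered distribution $f$ we set
\[
\|h\|_{\X_R}=\sup_{0<t\le R^4}t^{1/4}\|\nabla h(t)\|_\infty,\qquad
\|f\|_{\B_R}=\|e^{-tA}f\|_{\X_R},
\]
and we omit the index $R=\infty$. We have $\|h\|_{\X^0_R}\le C\|h\|_{\X_R}$, $\|f\|_\B\le C\|f\|_\infty$, and $\|f\|_{\B_{R'}}\le C(R'/R)\|f\|_{\B_R}$ for $R'\ge R$. Thus all $\B_R$ with finite $R$ are the same set, which we call $\B_\loc$. It contains $\B$ and all Lipschitz functions.

The seminorm $\|e^{-tA}f\|_{\X_R^0}$, also used in \cite{BR12}, is equivalent to $\|f\|_{\B_R}$ in every dimension. This follows by scaling from
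\[
\nabla e^{-A}f=2\int_0^{1/2}e^{-(1-s)A}\nabla e^{-sA}f\,ds,
\]
compare \cite{LM}.

Let $\omega$ be the probability density proportional to $\jp x^{-d-5}$. Put $\omega_r=r^{-d}\omega(\cdot/r)$ and $f_r=\omega_r*f$.

\begin{lemma}\label{l:data}
Let $f\in\B_\loc$.
\begin{enumerate}
\item If $r\le R<\infty$ and $M=\|f\|_{\B_R}$, then $f=z_r+\Div F_r$, where $z_r=e^{-r^4A}f$, $\|\nabla z_r\|_\infty\le M/r$ and $\|F_r\|_\infty\le CMr$. Moreover,
\[
r\|\nabla f_r\|_\infty+\|f_r-z_r\|_\infty+\|f_r-f_{r/2}\|_\infty\le CM .
\]
\item There are smooth periodic functions $f^\delta$ that converge to $f$ in distributions as $\delta\to0$, such that for each finite $R$ and all sufficiently small $\delta$,
\[
\|f^\delta\|_{\B_R}+\delta\|\nabla f^\delta\|_\infty\le C\|f\|_{\B_R}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By the semigroup property, $\|\nabla^je^{-tA}f\|_\infty\le CMt^{-j/4}$ for $1\le j\le4$ and $t\le R^4$. Hence $F_r=\int_0^{r^4}\nabla\Delta e^{-tA}f\,dt$ has the required properties, and $\|z_r-z_{r/2}\|_\infty\le CM$. The remaining bounds in (1) follow from $f_r=\omega_r*z_r+\nabla\omega_r*F_r$.

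For (2) we may assume that $f$ is not constant, so that $M>0$. Let $\chi\in C_c^\infty(B_2)$ be equal to $1$ on $B_1$, and let $\chi_\delta=\chi(\delta\,\cdot)$. For $r\le R\le1/\delta$,
\[
\chi_\delta f=\chi_\delta z_r-\nabla\chi_\delta\cdot F_r+\Div(\chi_\delta F_r).
\]
The gradient of the first term is bounded by $CM/r+C\delta|z_r(0)|$. Since $r|z_r(0)|$ is bounded on $(0,R]$, this is at most $CM/r$ when $\delta$ is small. The second term is bounded by $CM$, and $|\chi_\delta F_r|\le CMr$. So the periodisation $\tilde f$ of $\chi_\delta f$ with period $4/\delta$ satisfies $\|\tilde f\|_{\B_R}\le CM$. Take $f^\delta=e^{-\delta^4A}\tilde f$. Convergence follows from (1), applied to $\tilde f$ with $r=\delta$.
\end{proof}

The next proposition shows that no larger space of data is possible.

\begin{proposition}\label{p:converse}
If $h\in\X_R^0$ is a weak solution on $[0,R^4)$, with any distribution $h_0$ as initial condition, then
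\[
\|h_0\|_{\B_R}\le C\bigl(\|h\|_{\X_R^0}+\|h\|_{\X_R^0}^{4/3}\bigr).
\]
\end{proposition}

\begin{proof}
Let $K=\|h\|_{\X_R^0}$. By scaling, it is enough to bound $\nabla e^{-A}h_0$ when $R\ge1$. Let $0<\rho\le1$ and $T=\rho^4$. Averaging \eqref{e:weak} in time gives
\begin{equation}\label{e:average}
h_0=\frac1T\int_0^Th\,dt+\Delta\int_0^T\Bigl(1-\frac tT\Bigr)\bigl(\Delta h+|\nabla h|^2\bigr)\,dt .
\end{equation}
Cover a unit ball $B$ by $C\rho^{-d}$ balls of radius $\rho$. This shows that $\int_0^T\!\int_B|\nabla h|^2\le CK^2\rho^2$, and so $\int_0^T\!\int_B|\nabla h|\le CK\rho^3$. Hence $h_0$ is tempered and $\|\nabla e^{-A}h_0\|_\infty\le C(K/\rho+K^2\rho^2)$. Choose $\rho=\min\{1,K^{-1/3}\}$.
\end{proof}

\section{Examples}\label{s:examples}

Theorem \ref{t:main} applies to all of $L^\infty$ and $BMO$. In particular it covers steps of any height and all multiples of $\log|x|$. By \cite[Section 3]{BR12}, the $\B_R$ norms of these functions do not tend to zero with $R$.

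\begin{example}
Let $h_0=\lambda\sum_{j\ge0}\cos(2^jx_1)$ with $\lambda\neq0$. Then $\|h_0\|_\B\le C|\lambda|$, because $t^{1/4}\sum_j2^je^{-16^jt}$ is bounded. Looking at the frequency $2^j$ at time $16^{-j}$, we see that $\|h_0\|_{\B_R}\ge c|\lambda|$ for every $R$. By the Riemann--Lebesgue lemma, $h_0$ is not locally integrable. So for large $\lambda$ neither a contraction argument nor a finite initial energy is available.
\end{example}

\begin{example}\label{x:nonunique}
For $d\ge3$, the function $h_0=(2-d)\log|x|$ satisfies $\Delta h_0+|\nabla h_0|^2=0$ in distributions. It is therefore a stationary weak solution, and it lies in $\X^0$. The function $e^{h_0}|\nabla h_0|^4=c|x|^{-d-2}$ is not locally integrable, so Theorem \ref{t:main} gives a second solution in $\X^0$ with the same initial condition.
\end{example}

\section{The entropy argument}\label{s:entropy}

With Section \ref{s:one} in mind, we work with
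\begin{equation}\label{e:nu}
\partial_th=-\Delta V(h),\qquad V(h)=\nu\Delta h+|\nabla h|^2 .
\end{equation}
Here $\nu=1$ if $d\ge2$, while any $\nu\in(0,1]$ is allowed if $d=1$. The constants $c,C$ do not depend on $\nu$.

By a \emph{regular solution} we mean one of the following two objects.

(a) A \emph{mild solution} in $\X_R$, with $\nu=1$ and $h_0\in\B_R$. This is a function $h\in\X_R$ such that
\begin{equation}\label{e:mild}
h(t)=e^{-tA}h_0-\int_0^t\Delta e^{-(t-s)A}|\nabla h(s)|^2\,ds,\qquad 0<t\le R^4.
\end{equation}
It satisfies $\|h(t)-e^{-tA}h_0\|_\infty\le C\|h\|_{\X_R}^2$. Away from $t=0$ its gradient is bounded. The usual bootstrap in \eqref{e:mild} then shows that $h$ is smooth, and that all derivatives of positive order are bounded away from $t=0$ (compare \cite[Theorem 6.1]{BR12}). All times in $(0,R^4]$ are called \emph{admissible}.

(b) A \emph{discrete solution} with step $\tau$. This is given by smooth functions $h^j$, $j\ge0$, with common periods, such that $h^j-h^{j-1}=-\tau\Delta V(h^j)$. We set $h(0)=h^0$ and $h(t)=h^j$ for $(j-1)\tau<t\le j\tau$. The \emph{admissible} times are the multiples of $\tau$.

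In both cases $h(t)-h(s)=-\Delta\int_s^tV(h)$ when $s<t$ are admissible or $s=0$. For a differentiable convex functional $\Psi$ and admissible $s<t$ we have
\begin{equation}\label{e:chain}
\Psi(h(t))-\Psi(h(s))\le\int_s^t\Psi'(h)[-\Delta V(h)]\,dt' .
\end{equation}
Both classes are preserved by translations and by scaling.

\begin{lemma}\label{l:coercive}
Let $H$ and $\xi$ be smooth, with bounded derivatives of every positive order. Put $W=\Delta H+|\nabla H|^2$ and $\D=\nu|D^2H|^2+|\nabla H|^4$.
\begin{enumerate}
\item If $\phi>0$ is smooth, $|\nabla\phi|\le\eta\phi$ and $\phi e^H$ is integrable, then
\[
\int\phi e^H\bigl(|D^2H|^2+|\nabla H|^4\bigr)\le C\int\phi e^H\bigl(W^2+\eta^2|\nabla H|^2\bigr).
\]
The same holds on a torus.
\item If $e^H$ is integrable, then
\[
\int e^HW\,V(H+\xi)\ge c\int e^H\D-C\int e^H\bigl(|\Delta\xi|^2+|\nabla\xi|^4\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
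Write $[u]=\int\phi e^Hu$ and $S=D^2H(\nabla H,\nabla H)$. We integrate by parts, using $e^HW=\Div(e^H\nabla H)$. Up to errors bounded by $C\eta\,[\,|\nabla H|(|D^2H|+|\nabla H|^2)]$, we get
\[
[W|\nabla H|^2]=-2[S],\qquad [W^2]=-[\nabla H\cdot\nabla\Delta H]-2[S]=[|D^2H|^2]-[S].
\]
Hence, up to the same errors,
\[
2[|D^2H|^2]=2[W^2]-[W|\nabla H|^2]=[W^2]+[W\Delta H].
\]
Since $|\nabla H|^2=W-\Delta H$, Young's inequality gives (1).

Now let $\phi=1$. If $\nu=1$, then $V(H+\xi)=W+\Delta\xi+2\nabla\xi\cdot\nabla H+|\nabla\xi|^2$, and (2) follows from (1) and Young's inequality.

If $d=1$, then $[H'^2H'']=-\frac13[H'^4]$, and so
\[
[W(\nu H''+H'^2)]=\nu[H''^2]+\tfrac{2-\nu}3[H'^4].
\]
The remaining part of $[W\,V(H+\xi)]$ is $[W(\nu\xi''+2\xi'H'+\xi'^2)]$. Its only terms that contain $H''$ without a factor $\nu$ are
\[
[(2\xi'H'+\xi'^2)H'']=-[\xi''(H'^2+2\xi'H')+\xi'H'^3+\xi'^2H'^2].
\]
This identity is obtained by integrating the derivative of $e^H(\xi'H'^2+\xi'^2H')$. Young's inequality again gives (2).
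\end{proof}

Next we introduce the potential. Let $s_d$ be the measure of the unit sphere, with $s_1=2$, and set
\[
k(y)=\frac7{s_d}|y|^{1-d}(1+|y|)^{-8},\qquad
\Gamma(y)=\frac1{s_d}\int_{|y|}^\infty\rho^{1-d}(1+\rho)^{-7}\,d\rho .
\]
Then $k$ is a probability density, $\Delta\Gamma=k-\delta_0$, and
\begin{equation}\label{e:kernels}
k\ge c\jp y^{-d-7},\qquad c\,\omega\le\Gamma\le C|y|^{1-d}(1+|y|)^{-6},\qquad |y||\nabla\Gamma|\le C\Gamma .
\end{equation}
In particular $\Gamma\in L^q$ for some $q>1$. By H\"older's inequality there is $C_0$ such that $\Gamma*g_+\le C_0$ whenever $\int e^g\le1$. For such $g$, assumed smooth and Lipschitz, define
\[
n=1+2C_0-\Gamma*g,\qquad G=k*|\nabla g|^2 .
\]
Note that $n\ge1+\Gamma*|g|$.

\begin{lemma}\label{l:potential}
The following inequalities hold pointwise:
\[
|\Delta n|\le C\sqrt G,\qquad |\nabla n|^2\le Cn\sqrt G,\qquad n\le C\bigl(1+g_-+\sqrt G\bigr).
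\]
\end{lemma}

\begin{proof}
If a kernel $F$ satisfies $|F|\le C|y|^{1-d}(1+|y|)^{-5}$, then $\int|F|^2/k\le C$. So $|F|*|\nabla g|\le C\sqrt G$ by the Cauchy--Schwarz inequality. Taking $F=\Gamma$ and $F=\nabla\Gamma$, we get $|\nabla n|+|\Delta n|\le C\sqrt G$. The same bound applies to
\[
F(y)=\frac{y}{s_d|y|^d}\int_{|y'|>|y|}\Gamma(y')\,dy',\qquad\text{for which}\qquad \Div F=\|\Gamma\|_1\delta_0-\Gamma .
\]
This gives the third inequality.

For $0<r\le1$, let $\Gamma_r$ be the value of $\Gamma$ on $\{|y|=r\}$. Split $\Gamma$ into $(\Gamma-\Gamma_r)_+$ and $\min\{\Gamma,\Gamma_r\}$. The first part is at most $Crk$, and the gradient of the second is at most $C\Gamma/r$. In $\nabla n$ we put the derivative on $g$ in the first part and on the kernel in the second. We obtain
\[
|\nabla n|\le C\bigl(r\sqrt G+n/r\bigr).
\]
If $n\le\sqrt G$, choose $r^2=n/\sqrt G$. Otherwise use $|\nabla n|^2\le CG\le Cn\sqrt G$.
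\end{proof}

We shall use three concave increasing functions on $[1,\infty)$,
\[
\zeta_0=0,\qquad \zeta_1(n)=3\sigma n^{1/3},\qquad \zeta_2(n)=3\sigma(1-n^{-1/3}).
\]
The constant $\sigma\in(0,1]$ depends only on $d$ and is fixed in the next proof.

\begin{lemma}\label{l:entropy}
Let $h$ be a regular solution, let $t_0<t_1$ be admissible, and let $\kappa\ge1$. Assume that $h-(\kappa-1)|x|$ is bounded above on $[t_0,t_1]\times\R^d$. Let $g=h-\kappa\jp x-\lambda$ for a constant $\lambda$, and let $\zeta\in\{\zeta_0,\zeta_1,\zeta_2\}$. If $\zeta\ne\zeta_0$, assume also that $\int e^g\le1$ on $[t_0,t_1]$. Put
\[
H=g-\zeta(n),\qquad \Phi=\log\int e^H,\qquad d\mu=e^{H-\Phi}\,dx .
\]
Then, for admissible $s<t$ in $[t_0,t_1]$,
\[
\Phi(t)+c\int_s^t\!\!\int\bigl(\D+\zeta'(n)G\bigr)\,d\mu\,dt'\le\Phi(s)+C\kappa^4(t-s).
\]
For $\zeta=\zeta_0$, all terms involving $n$ are omitted.
\end{lemma}

\begin{proof}
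The function $n$ is affine in $g$ and $\zeta$ is concave. So $H$ is pointwise convex in $g$, and $\Phi$ is a convex functional. By \eqref{e:chain}, it is enough to bound the derivative $\dot\Phi$ of $\Phi$ in the direction $-\Delta V$, where $V=V(h)$.

In this direction $n$ has derivative $\Gamma*\Delta V=k*V-V$. With $a=\zeta'(n)$ we therefore have
\begin{equation}\label{e:Phidot}
\dot\Phi=\int\bigl(-WV+aV-a\,k*V\bigr)\,d\mu .
\end{equation}
Write $h=H+\xi$, where $\xi=\zeta(n)+\kappa\jp x+\lambda$. We have $a\le\sigma n^{-2/3}$ and $|\zeta''(n)|\le2a/n$. Lemma \ref{l:potential} gives
\[
|\nabla\xi|^4\le C(a^4n^2G+\kappa^4),\qquad|\Delta\xi|\le C(a\sqrt G+\kappa).
\]
Hence $|\Delta\xi|^2+|\nabla\xi|^4\le C(\sigma aG+\kappa^4)$. Moreover $|aV|\le C(\sqrt\D+|\Delta\xi|+|\nabla\xi|^2)$. By Lemma \ref{l:coercive}(2), the first two terms of \eqref{e:Phidot} contribute at most
\[
\int\bigl(-c_1\D+C\sigma aG\bigr)\,d\mu+C\kappa^4 .
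\]

For the last term, write $k*V=k*|\nabla h|^2+\nu\Div(k*\nabla h)$. Note that $k*|\nabla h|^2\ge\frac12G-\kappa^2$ and $|k*\nabla h|\le\sqrt G+\kappa$. We integrate by parts and use $|\nabla n|/n\le CG^{1/4}$:
\begin{align*}
\Bigl|\int a\Div(k*\nabla h)\,d\mu\Bigr|&\le C\int a\bigl(|\nabla H|+G^{1/4}\bigr)\bigl(\sqrt G+\kappa\bigr)\,d\mu\\
&\le\int\Bigl(\frac{c_1}2\D+\frac18aG\Bigr)\,d\mu+C\kappa^4 .
\end{align*}
Altogether,
\[
\dot\Phi\le-\int\Bigl(\frac{c_1}2\D+\bigl(\tfrac38-C\sigma\bigr)aG\Bigr)\,d\mu+C\kappa^4,
\]
and we choose $\sigma$ so that $C\sigma\le\frac18$.
\end{proof}

From now on $p=d+10$. The next proposition is the key step. In its statement, $\lambda$ plays the role of the local maximum of $h(t_0)$. Part (2) says that a peak which stands far above the local mean must lose height within unit time.

\begin{proposition}\label{p:local}
Let $h,t_0,t_1,\kappa$ be as in Lemma \ref{l:entropy}, with $t_1-t_0\le1$. Let $\beta\ge\kappa^4$, and assume that $\int e^{h(t_0)-\kappa\jp x}\,dx\le e^\lambda$.
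\begin{enumerate}
\item If $\int\omega h(t_1)\ge\lambda-\beta$, then
\[
\int_{t_0}^{t_1}\!\!\int\jp x^{-d-7}|\nabla h|^2\,dx\,dt\le C\beta^p .
\]
\item If $t_1-t_0\ge\frac12$ and $\log\fint_{B_1}e^{h(t_1)}\ge\lambda-\beta$, then
\[
\int\omega h(t_0)\ge\lambda-C\beta^p .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We may take $\lambda=0$. By Lemma \ref{l:entropy} with $\zeta_0$, there is $C_1$ such that
\[
g=h-(\kappa+1)\jp x-C_1\kappa^4\qquad\text{satisfies}\qquad\int e^{g+\jp x}\le1\quad\text{on }[t_0,t_1].
\]
Let $\Phi_i,\mu_i$ be associated with this $g$ and with $\zeta_i$, for $i=1,2$. Then $\Phi_i\le0$, and Jensen's inequality gives
\begin{equation}\label{e:jensen}
\int\bigl(\zeta_i(n)+\jp x\bigr)\,d\mu_i\le\log\int e^{g+\jp x-\Phi_i}\le-\Phi_i .
\end{equation}

We first claim the following. If $\Phi_1(t)\ge-C\beta$ at an admissible time $t\in(t_0,t_1]$, then
\begin{equation}\label{e:claim}
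\int_{t_0}^t\!\int\jp y^{-d-7}|\nabla g|^2\le C\beta^{d+10},\qquad\int\omega|g(t_0)|\le C\beta^{d+8}.
\end{equation}
Indeed, Lemma \ref{l:entropy} gives $\Phi_1\ge-C\beta$ on $[t_0,t]$, and
\[
\int_{t_0}^t\!\int n^{-2/3}G\,d\mu_1\le C\beta.
\]
By \eqref{e:jensen}, at each time in $[t_0,t]$ the set where $n\le C\beta^3$ and $\jp x\le C\beta$ has $\mu_1$-measure at least $\frac12$. At a point $x$ of this set, \eqref{e:kernels} and the inequality $\jp{x-y}\le2\jp x\jp y$ give
\[
n^{-2/3}G\ge c\beta^{-2}\beta^{-d-7}\int\jp y^{-d-7}|\nabla g|^2,\qquad
C\beta^3\ge n\ge c\beta^{-d-5}\int\omega|g| .
\]
This proves \eqref{e:claim}.

(1) At time $t_1$ we have $\int\omega g\ge-C\beta$ and $\int\omega g_+\le C$. Hence $\int\omega|g|\le C\beta$. Since $\Gamma*\mathbf 1_{B_1}\le C\omega$, it follows that $\int_{B_1}n\le C\beta$. By Jensen's inequality,
\[
\Phi_1(t_1)\ge\log|B_1|+\fint_{B_1}(g-3n)\ge-C\beta .
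\]
Now use the first bound in \eqref{e:claim}.

(2) Since $0\le\zeta_2\le3$, the hypothesis gives $\Phi_2(t_1)\ge-C\beta$. By Lemma \ref{l:entropy}, $\Phi_2\ge-C\beta$ on $[t_0,t_1]$, and there is an admissible $t\in(t_0,t_1]$ at which $\int n^{-4/3}G\,d\mu_2\le C\beta$. At this time, consider the three sets
\[
\{\jp x>C_2\beta\},\qquad\{G>C_2\beta n^{4/3}\},\qquad\{\jp x\le C_2\beta,\ g<-C_3\beta\}.
\]
If $C_2$ is large, the first two have $\mu_2$-measure at most $\frac14$ each, by \eqref{e:jensen} and Markov's inequality. The third has measure at most $|B_{C_2\beta}|e^{-C_3\beta-\Phi_2}$, which is at most $\frac14$ if $C_3$ is large.

Outside these sets, Lemma \ref{l:potential} gives $n\le C(\beta+\beta^{1/2}n^{2/3})$, and hence $n\le C\beta^{3/2}$. Therefore
\[
e^{\Phi_1(t)}\ge\tfrac14e^{-C\sqrt\beta}e^{\Phi_2(t)}\ge e^{-C\beta}.
\]
Now use the second bound in \eqref{e:claim}.
\end{proof}

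Iterating over scales, we obtain the a priori bound.

\begin{proposition}\label{p:apriori}
Let $h$ be a regular solution with $f=h(0)$. Let $R<\infty$ and $M\ge1$, and suppose that $\|f\|_{\B_R}\le M$. In the discrete case, assume also that $\delta=\tau^{1/4}$ satisfies $\delta\|\nabla f\|_\infty\le M$, and that $R/\delta$ is a power of $2$. Let $r=2^{-j}R$ with $j\ge0$, and with $r>\delta$ in the discrete case. Then for all $x$ and all $t\in[r^4/16,r^4]$,
\[
\frac1{r^2}\int_0^{r^4}\!\!\fint_{B_r(x)}|\nabla h|^2\le CM^{5p^2},\qquad
\log\fint_{B_r(x)}e^{h(t)}\le f_r(x)+CM^{5p}.
\]
\end{proposition}

\begin{proof}
We consider the radii $r=2^{-j}R$, stopping at $r=\delta$ in the discrete case. By Lemma \ref{l:data}, after multiplying $M$ by a constant, we may assume that
\[
r\|\nabla f_r\|_\infty\le M,\qquad\|f_r-f_{r/2}\|_\infty\le M,
\]
and, in the discrete case, that $\|f-f_\delta\|_\infty\le M$. Put $t_r=r^4$, except that $t_\delta=0$. Define
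\[
E(r)=\frac1{r^2}\sup_x\int_0^{t_r}\omega_r*|\nabla h|^2(x)\,dt,\qquad
P(r)=\sup_x\Bigl(\log\fint_{B_r(x)}e^{h(t_r)}-f_r(x)\Bigr)_+ .
\]
For either kind of regular solution, the suprema $E_*$ and $P_*$ of these quantities over $r$ are finite. In the discrete case $E(\delta)=0$ and $P(\delta)\le2M$.

We claim that for two radii $\rho=2^{-l}r$, with $l\ge1$,
\begin{align}
P(r)&\le P(\rho)+ClM^4,\label{e:r0}\\
E(r)&\le C4^{-l}E(\rho)+C\bigl(P(\rho)+lM^4\bigr)^p,\label{e:r1}\\
P(\rho)&\le C4^{-l}E(\rho)+C\bigl((P(\rho)-P(r))_++lM^4\bigr)^p.\label{e:r2}
\end{align}
By scaling we may take $r=1$. Let $t_0=t_\rho\le\frac1{16}$, $t_1=1$ and $\kappa=M+1$. We will choose a point and translate it to the origin. The following observations hold for any choice.

The function $h-f_1$ is bounded on $[t_0,1]\times\R^d$, so the growth condition of Lemma \ref{l:entropy} is satisfied. Since $f_\rho(y)\le f_1(0)+lM+M|y|$, averaging over balls of radius $\rho$ gives
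\[
\int e^{h(t_0)-\kappa\jp x}\,dx\le\int e^{P(\rho)+f_\rho(y)-\kappa\jp y+\kappa}\,dy\le e^\lambda,
\qquad\lambda=f_1(0)+P(\rho)+C_4lM .
\]
The same averaging gives
\begin{equation}\label{e:early}
\int_0^{t_0}\!\!\int\omega|\nabla h|^2\le C4^{-l}E(\rho).
\end{equation}
Lemma \ref{l:entropy} with $\zeta_0$ yields
\begin{equation}\label{e:alltimes}
\log\fint_{B_1}e^{h(t)}\le\lambda+C\kappa^4,\qquad t_0\le t\le1 ,
\end{equation}
and this proves \eqref{e:r0}.

\emph{Proof of \eqref{e:r1}.} Let $E=E(1)$, and set
\[
q=\omega*\int_0^1|\nabla h|^2\,dt,\qquad m=\omega*\int_0^1V(h)\,dt .
\]
Since $|\nabla\omega|\le C\omega$, we have $|m-q|\le C\sqrt E$. The function $m$ is smooth and bounded. By maximising $m-\epsilon\jp x$ for small $\epsilon$, we find a point where $m\ge\sup m-1$ and $\Delta m\le1$. We take it as the origin. Then
\[
q(0)\ge\tfrac34E-C,\qquad\int\omega h(1)=f_1(0)-\Delta m(0)\ge f_1(0)-1 .
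\]
So Proposition \ref{p:local}(1) applies with $\beta=P(\rho)+ClM^4$.

The region $|x|>L$ contributes at most $CL^{-5}E$ to $q(0)$. We fix $L$, depending only on $d$, so that this is at most $E/4$. The region $|x|\le L$ contributes at most $C4^{-l}E(\rho)+C\beta^p$, by \eqref{e:early} and the proposition. This proves \eqref{e:r1}.

\emph{Proof of \eqref{e:r2}.} The inequality is trivial if $P(1)=0$. Otherwise we choose the origin so that
\[
\log\fint_{B_1}e^{h(1)}\ge f_1(0)+P(1)-1 .
\]
Proposition \ref{p:local}(2), with $\beta=(P(\rho)-P(1))_++ClM^4$, gives
\[
\int\omega h(t_0)\ge f_1(0)+P(\rho)-C\beta^p .
\]
On the other hand, by the equation and \eqref{e:early},
\[
\int\omega h(t_0)-f_1(0)=\int_0^{t_0}\!\!\int\bigl(\nu\nabla\Delta\omega\cdot\nabla h-\Delta\omega\,|\nabla h|^2\bigr)\le C+C4^{-l}E(\rho).
\]
The two inequalities together prove \eqref{e:r2}.

\emph{Conclusion.} In the discrete case, whenever $2^{-l}r<\delta$ below, we use $\rho=\delta$ instead. This decreases $l$, and it removes the term containing $E(\rho)$. Taking $l$ to be a large constant in \eqref{e:r1}, we obtain
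\begin{equation}\label{e:EP}
E_*\le C(P_*+M^4)^p .
\end{equation}
Choose $r$ with $P(r)\ge P_*-1$. If $r=\delta$, then $P_*\le2M+1$. Otherwise, let $l\ge1$ be the least integer with $4^l\ge E_*$. By \eqref{e:EP}, $l\le C\log(2+M+P_*)$. Since $P(\rho)-P(r)\le1$, inequalities \eqref{e:r0} and \eqref{e:r2} give
\[
P_*\le C(lM^4)^p\le CM^{4p}\log^p(2+M+P_*)\le CM^{4p}(2+M+P_*)^{1/5}.
\]
In both cases $P_*\le CM^{5p}$. The proposition follows from \eqref{e:EP}, and from \eqref{e:alltimes} with $l=1$.
\end{proof}

\section{Existence of solutions}\label{s:existence}

We first show that discrete solutions exist in every dimension.

\begin{lemma}\label{l:step}
For every $\tau>0$ and every smooth $f$ on a torus, there is a smooth $h$ on the same torus such that $h+\tau\Delta V(h)=f$.
\end{lemma}

\begin{proof}
Rescaling $h$, $f$ and $\tau$, we may assume that $\nu=1$. We may also assume that $\int f=0$. Fix a small $\alpha>0$. For $U\in C^\alpha$ with mean zero, let $u>0$ be the principal eigenfunction of
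\[
\Delta u=(U+\gamma)u,
\]
normalised so that $h=\log u$ has mean zero. Then $V(h)=U+\gamma$. Define $T(U)=\tau^{-1}(-\Delta)^{-1}(h-f)$. The principal eigenvalue is simple, so by the Harnack and Schauder estimates $T$ is continuous and compact on the functions of mean zero in $C^\alpha$.

Suppose that $U=sT(U)$ with $0<s\le1$. By elliptic regularity $h$ is smooth, and
\[
h-f=-\tau'\Delta V(h),\qquad\tau'=\tau/s\ge\tau.
\]
By the Leray--Schauder theorem, it is enough to bound $U$ independently of $s$. Let $K$ denote constants independent of $s$ and $U$.

Testing with $e^h$ gives $\int e^h+\tau'\int e^hV(h)^2\le\int e^f$. Hence $h_+$ is bounded in every $L^q$, $q<\infty$. Also $\int e^h|\nabla h|^4\le K$, by Lemma \ref{l:coercive}(1). Testing with $(-\Delta)^{-1}h$ gives
\[
\tau'\int(1-h)|\nabla h|^2\le\tfrac14\|f\|_{\dot H^{-1}}^2 .
\]
Since $h_+|\nabla h|^2\le C(1+e^h|\nabla h|^4)$, we conclude that $\gamma=\fint|\nabla h|^2\le K$.

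The Green function of $-\Delta$ is nonnegative after adding a constant, and it lies in some $L^q$ with $q>1$. So the bound on $h_+$ gives $U\le K$. Thus $(K-\Delta)u\ge u$ for a large $K$. The kernel of $(K-\Delta)^{-1}$ on the torus has a positive lower bound, and $\fint u\ge1$ by Jensen's inequality. Therefore $h\ge-K$. Now $h$ is bounded in every $L^q$, $q<\infty$, and $U$ is bounded in $C^\alpha$.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{t:main}
Let $d\ge1$ and $N=\frac52(d+10)^2$. For every $h_0\in\B_\loc$ there is a global weak solution $h$ of \eqref{e:sg} with initial condition $h_0$, such that
\begin{equation}\label{e:main}
\|h\|_{\X^0_R}\le C\bigl(1+\|h_0\|_{\B_R}\bigr)^N\qquad\text{for all }0<R\le\infty .
\end{equation}
Moreover, $e^h|\nabla h|^4$ is locally integrable on $(0,\infty)\times\R^d$. If $h_0$ is periodic, then $h$ can be taken periodic.

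For $d=1$ the same holds for equation \eqref{e:nu}, with $C$ independent of $\nu\in(0,1]$.
\end{theorem}

\begin{proof}
Let $f^\delta$ be the approximations of $h_0$ from Lemma \ref{l:data}, with $\delta=2^{-j}$. If $h_0$ is periodic, take $f^\delta=e^{-\delta^4A}h_0$ instead. Let $h^\delta$ be a discrete solution with step $\delta^4$ that starts from $f^\delta$. For every dyadic $R$ and all small $\delta$, Proposition \ref{p:apriori} applies with $M=C(1+\|h_0\|_{\B_R})$.

It is enough to show that a subsequence of $h^\delta$ converges, together with its gradient, in $L^2_\loc([0,\infty)\times\R^d)$. Then the discrete equation and the bound \eqref{e:main} pass to the limit. Below, $B$ is an arbitrary ball, $I=[t_0,T]$ with $t_0>0$, and $K$ is independent of $\delta$.

\emph{Step 1: convergence of $h^\delta$.} The gradients are bounded in $L^2((0,T)\times B)$. By the equation, for each test function $\varphi$ the functions $t\mapsto\int\varphi h^\delta(t)$ are uniformly bounded and have uniformly bounded variation on $[0,T]$. By Poincar\'e's inequality, $h^\delta$ is bounded in $L^2(0,T;H^1(B))$. The Aubin--Lions argument, with Helly's theorem for the time variable, gives a subsequence converging to some $h$ in $L^2_\loc$ and almost everywhere.

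\emph{Step 2: pointwise convergence of the gradients.} For fixed $r$, the functions $\omega_r*f^\delta$ are uniformly Lipschitz and locally bounded, by Lemma \ref{l:data}(1). The second bound of Proposition \ref{p:apriori} therefore gives $\int e^{h^\delta(t)-\kappa\jp x}\le K$ on $I$, for some $\kappa$ independent of $\delta$. Together with the bound on $\int\varphi h^\delta$, this yields
\begin{equation}\label{e:L1}
\sup_{t\in I}\int_B\bigl(e^{h^\delta}+|h^\delta|\bigr)\le K .
\end{equation}
By Jensen's inequality, the entropy $\Phi$ associated with $\zeta_0$ is also bounded below. Lemma \ref{l:entropy} now gives
\begin{equation}\label{e:diss}
\int_I\int_Be^{h^\delta}\bigl(|D^2h^\delta|^2+|\nabla h^\delta|^4\bigr)\le K .
\end{equation}
Thus $e^{h^\delta/2}$ is bounded in $L^2(I;H^2(B))$, and it converges in $L^{3/2}(I\times B)$. By interpolation, its gradient converges in $L^{3/2}(I\times B)$ too. Along a subsequence, $\nabla h^\delta\to\nabla h$ almost everywhere. By Fatou's lemma, $e^h|\nabla h|^4$ is locally integrable for $t>0$.

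\emph{Step 3: the region where $h^\delta$ is very negative.} We drop the index $\delta$ in this step. Let $J_m$ be the kernel of $(1-\Delta)^{-m/2}$, with $J_0=\delta_0$. We use the following standard facts, which follow from the behaviour of these kernels at the origin and at infinity \cite[Chapter V, \S3]{Ste}:
\begin{itemize}
\item for $m\ge1$, $J_m$ is positive and lies in some $L^q$ with $q>1$;
\item $J_{d+1}$ is bounded;
\item for $m\ge0$, $J_{m+2}+|\nabla J_{m+2}|\le KJ_{m+1}$ on bounded sets.
\end{itemize}
We show by downward induction on $m=d+1,\dots,0$ that, for every $I$ and every $0\le\chi\in C_c^\infty$,
\begin{equation}\label{e:bessel}
\int_I\int\chi|\nabla h|^2\,J_m*(\chi|h|)\le K .
\end{equation}
For $m=d+1$ this follows from \eqref{e:L1}. Assume that it holds for $m+1$, and let $B$ contain the support of $\chi$. Consider the nonnegative convex functional
\[
\Psi(h)=\frac12\int\chi h\,y,\qquad y=J_{m+2}*(\chi h).
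\]
Its derivative in the direction $-\Delta V$ is $-\int V\Delta(\chi y)$. We have
\[
-\Delta(\chi y)=\chi\,J_m*(\chi h)+\mathcal E,\qquad \mathcal E=-\chi y-2\nabla\chi\cdot\nabla y-y\Delta\chi .
\]
The function $\mathcal E$ is supported in $B$, and $|\mathcal E|\le KJ_{m+1}*(\chi|h|)$. By the induction hypothesis, used with a larger cutoff and a larger interval, $|\nabla h|^2\mathcal E$ is bounded in $L^1([t_0/2,T+1]\times B)$. The linear part of $V$ contributes at most
\[
K\|\nabla h\|_{L^2(B)}\|\chi y\|_{H^3}\le K\|h\|^2_{H^1(B)} .
\]
By Step 1 there is an admissible time $s\in[t_0/2,t_0]$ with $\Psi(h(s))\le K$. We apply \eqref{e:chain} between $s$ and an admissible $T'\in[T,T+1]$, and obtain
\[
\int_s^{T'}\!\!\int\chi|\nabla h|^2J_m*(\chi h_-)\le K+\int_s^{T'}\!\!\int\chi|\nabla h|^2J_m*(\chi h_+).
\]
If $m\ge1$, then $J_m*(\chi h_+)\le K$ by \eqref{e:L1}. If $m=0$, the last integral is bounded by \eqref{e:diss}. This proves \eqref{e:bessel}.

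\emph{Step 4: strong convergence.} By \eqref{e:bessel} with $m=0$ and by \eqref{e:diss}, for every $L>0$ we have, on $I\times B$,
\[
\iint_{\{h^\delta<-L\}}|\nabla h^\delta|^2\le\frac KL,\qquad
\iint_{\{h^\delta\ge-L\}}|\nabla h^\delta|^4\le Ke^L .
\]
So $|\nabla h^\delta|^2$ is uniformly integrable there. By Vitali's theorem, $\nabla h^\delta\to\nabla h$ in $L^2(I\times B)$. Finally, Proposition \ref{p:apriori} gives $\int_0^{r^4}\!\int_B|\nabla h^\delta|^2\le Kr^2$ for $\delta<r\le1$. Hence the convergence holds up to $t=0$.
\end{proof}

\section{Uniqueness of solutions}\label{s:unique}

The a priori bound of Proposition \ref{p:apriori} does not depend on the norm of the solution in $\X_R$. This allows us to compare an arbitrary mild solution with the small one.

\begin{theorem}\label{t:unique}
For every $d\ge1$ there is $\varepsilon_0>0$ with the following property. If $0<R\le\infty$ and $\|h_0\|_{\B_R}\le\varepsilon_0$, then there is exactly one mild solution $\bar h$ in the whole of $\X_R$. It satisfies $\|\bar h\|_{\X_R}\le2\|h_0\|_{\B_R}$, and it extends to a global weak solution for which \eqref{e:main} holds.
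\end{theorem}

\begin{proof}
By \cite[Lemma 4.1]{BR12}, whose proof is valid for all $d$, the bilinear operator in \eqref{e:mild} is bounded on $\X_R$, uniformly in $R$. The contraction principle gives $\bar h$ and its bound. If $R<\infty$, we continue $\bar h$ from time $R^4$ by Theorem \ref{t:main}. The bound \eqref{e:main} is preserved, with a larger constant, because $\bar h(R^4)-e^{-R^4A}h_0$ is bounded by $C\varepsilon_0^2$.

For uniqueness we may assume that $R=1$. Let $h\in\X_1$ be any mild solution, and let $K$ denote constants that may depend on $h$. Set $v=h-\bar h$ and $b=\nabla\bar h$. Then $|b|\le2\varepsilon_0t^{-1/4}$, and $v=\Delta\psi$, where
\[
\psi=-\int_0^te^{-(t-s)A}\bigl(|\nabla h|^2-|\nabla\bar h|^2\bigr)\,ds .
\]
We have $|v|\le K$ and $|\nabla\psi|\le Kt^{1/4}$. Moreover,
\[
\partial_t\psi=-U,\qquad U=W+2b\cdot\nabla v,\qquad W=\Delta v+|\nabla v|^2 .
\]
Proposition \ref{p:apriori} and Lemma \ref{l:data} give
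\begin{equation}\label{e:expv}
\fint_{B_{t^{1/4}}(x)}e^{v(t)}\le C_5,\qquad 0<t\le1,
\end{equation}
with a constant that is \emph{independent of $h$}.

Let $\phi=e^{-\jp x}$, and define
\begin{align*}
X&=\int\phi(e^v-1-v),& Y&=t^{-1/2}\int\phi|\nabla\psi|^2,\\
D&=\int\phi e^v\bigl(|D^2v|^2+|\nabla v|^4\bigr),& Z&=t^{-1/2}\int\phi|\nabla v|^2 ,
\end{align*}
and $\Sigma=Z+Y/t$. The functions $X$ and $Y$ are bounded on $(0,1]$. We need three inequalities:
\begin{equation}\label{e:three}
\int\phi v^2\le2t\Sigma,\qquad\int\phi U^2\le K(D+Z),\qquad t^{-1/2}\int\phi e^v|\nabla v|^2\le C(D+Z).
\end{equation}
The first follows from $v=\Delta\psi$ by integration by parts. The second follows from $|v|\le K$.

For the third, let $B$ be a ball of radius $t^{1/4}$. By \eqref{e:expv}, the function $(e^{v/4}-(2C_5)^{1/4})_+$ vanishes on at least half of $B$. Poincar\'e's inequality in $L^4$ gives
\[
\int_{B\cap\{e^v>32C_5\}}e^v\le Ct\int_Be^v|\nabla v|^4 .
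\]
On the set $\{e^v>32C_5\}$ we use $t^{-1/2}|\nabla v|^2\le|\nabla v|^4+t^{-1}$. On its complement $e^v$ is bounded by a constant. Summing over a covering by such balls, we obtain the third inequality.

By \eqref{e:three} and the Cauchy--Schwarz inequality, every term below that contains a derivative of $\phi$ is bounded by $\mathcal R=Kt^{1/4}(D+\Sigma)$. So is the term containing $\eta$ in Lemma \ref{l:coercive}(1). First,
\begin{align*}
\dot X=-\int U\Delta\bigl(\phi(e^v-1)\bigr)
&\le-\frac12\int\phi e^vW^2+2\int\phi e^v|b|^2|\nabla v|^2+\mathcal R\\
&\le-cD+C\varepsilon_0^2(D+\Sigma)+\mathcal R .
\end{align*}
Next,
\begin{align*}
\dot Y&=-\frac Y{2t}+2t^{-1/2}\int U\bigl(\phi v+\nabla\phi\cdot\nabla\psi\bigr)\\
&\le-\frac Y{2t}-2Z+2t^{-1/2}\int\phi\bigl(v_+|\nabla v|^2+2|v||b||\nabla v|\bigr)+\mathcal R\\
&\le-\frac12\Sigma+C\sqrt{\Sigma D}+C\varepsilon_0\Sigma+\mathcal R .
\end{align*}
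In the last line we used the first inequality of \eqref{e:three}, and the fact that $e^v\ge1$ where $v_+\ne0$.

Choose $\theta>0$ small, and then $\varepsilon_0$ small, both depending only on $d$. Then $F=X+\theta Y$ satisfies $\dot F\le-c(D+\Sigma)$ on some interval $(0,t_*]$, where $t_*$ may depend on $h$. By \eqref{e:three} we also have $F\le Kt\Sigma$. Hence $t^{1/K}F$ is non-increasing on $(0,t_*]$, for a suitable $K$. It is nonnegative and tends to zero as $t\to0$, so it vanishes identically. Thus $v=0$ up to time $t_*$. After that time both gradients are bounded, and Gronwall's lemma applied to \eqref{e:mild} gives $v=0$.
\end{proof}

\section{The one-dimensional problem}\label{s:one}

For $d=1$ the bound \eqref{e:main} is uniform in $\nu$. This identifies the size of the solution up to constants, for every initial condition.

\begin{theorem}\label{t:one}
Let $d=1$, $h_0\in\B$ and $M=\|h_0\|_\B$. There is a global weak solution of \eqref{e:sg} with
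\[
\|h\|_{\X^0}\le C\min\{M,M^{3/4}\}.
\]
Conversely, every global weak solution with initial condition $h_0$ satisfies $\|h\|_{\X^0}\ge c\min\{M,M^{3/4}\}$.
\end{theorem}

\begin{proof}
The lower bound is Proposition \ref{p:converse}. For $M\le1$, the upper bound follows from Theorems \ref{t:unique} and \ref{t:main}.

Let $M>1$ and $\nu=1/M$. Theorem \ref{t:main} gives a solution $u$ of \eqref{e:nu} with initial condition $h_0/M$ and $\|u\|_{\X^0}\le C$. Then $h(t)=Mu(Mt)$ solves \eqref{e:sg}. Put $\epsilon=\nu^{1/4}$. We claim that
\begin{equation}\label{e:thin}
\int_0^1\!\!\int_{-\epsilon}^\epsilon u_x^2\,dx\,dt\le C\epsilon .
\end{equation}
This says that $\epsilon^{-3}\int_0^{\epsilon^4}\!\int_{-\epsilon}^\epsilon h_x^2\le CM^{3/2}$. The proof of \eqref{e:thin} uses only the equation and the bounds on $\|u\|_{\X^0}$ and $\|u(0)\|_\B$. So it applies to all translates and rescalings of $u$, and the theorem follows.

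Let $m=\int_0^2(1-t/2)V(u)\,dt$. As in \eqref{e:average}, $m''=u(0)-\frac12\int_0^2u\,dt$. By Lemma \ref{l:data}(1) we can write
\[
m''=F'+w,\qquad\|F\|_\infty\le C,\qquad\|w'\|_{L^2(-2,2)}\le C .
\]
Fix an even probability density $\varphi\in C_c^\infty(-2,2)$ that is positive on $[-1,1]$ and is the square of a smooth function. The bound on $\|u\|_{\X^0}$ gives $|\langle m,\varphi\rangle|+|\langle m,\varphi''\rangle|\le C$. Hence $|\int w\varphi|\le C$, and so $|w|\le C$ on $(-2,2)$.

Let $\varphi_\epsilon=\epsilon^{-1}\varphi(\cdot/\epsilon)$. The function $\varphi_\epsilon-\varphi$ is even and has integral zero. So it equals $\Theta''$ for some $\Theta\in C_c^\infty(-2,2)$ with $|\Theta'|\le1$. It follows that
\[
\langle m,\varphi_\epsilon\rangle=\langle m,\varphi\rangle+\langle F'+w,\Theta\rangle\le C .
\]
On the other hand, since $\varphi'^2\le C\varphi$,
\[
\langle m,\varphi_\epsilon\rangle=\int_0^2\!\!\int\Bigl(1-\frac t2\Bigr)\bigl(\varphi_\epsilon u_x^2-\nu\varphi_\epsilon'u_x\bigr)\ge\frac14\int_0^1\!\!\int\varphi_\epsilon u_x^2-C\nu^2\epsilon^{-2}.
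\]
As $\nu^2\epsilon^{-2}\le1$, this proves \eqref{e:thin}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} D. Albritton and T. Barker, \emph{Global weak Besov solutions of the Navier--Stokes equations and applications}, Arch. Ration. Mech. Anal. 232 (2019), 197--263.
\bibitem{BFR} D. Bl\"omker, F. Flandoli and M. Romito, \emph{Markovianity and ergodicity for a surface growth PDE}, Ann. Probab. 37 (2009), 275--313.
\bibitem{BGR} D. Bl\"omker, C. Gugg and M. Raible, \emph{Thin-film-growth models: roughness and correlation functions}, European J. Appl. Math. 13 (2002), 385--402.
\bibitem{BR09} D. Bl\"omker and M. Romito, \emph{Regularity and blow up in a surface growth model}, Dyn. Partial Differ. Equ. 6 (2009), 227--252.
\bibitem{BR12} D. Bl\"omker and M. Romito, \emph{Local existence and uniqueness in the largest critical space for a surface growth model}, NoDEA Nonlinear Differential Equations Appl. 19 (2012), 365--381. Numbering refers to arXiv:1003.4298.
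\bibitem{BOS} J. Burczak, W. S. O\.za\'nski and G. Seregin, \emph{On regularity properties of a surface growth model}, arXiv:2004.05216.
\bibitem{CLW} Y. Cheng, Z. Li and X. Wei, \emph{Regularity criteria for the surface growth model with a forcing term}, arXiv:2603.12714.
\bibitem{CDP} A. Cheskidov, M. Dai and S. Palasek, \emph{Instantaneous Type I blow-up and non-uniqueness of smooth solutions of the Navier--Stokes equations}, arXiv:2511.09556.
\bibitem{FV} T. Frisch and A. Verga, \emph{Effect of step stiffness and diffusion anisotropy on the meandering of a growing vicinal surface}, Phys. Rev. Lett. 96 (2006), 166104.
\bibitem{Hed} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.
\bibitem{KT} H. Koch and D. Tataru, \emph{Well-posedness for the Navier--Stokes equations}, Adv. Math. 157 (2001), 22--35.
\bibitem{Lee} W.-S. Lee, \emph{Inverted parabola as a stable steady solution of the surface growth model}, arXiv:2608.26850.
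\bibitem{LM} X. Li and C. Melcher, \emph{Well-posedness and stability for a class of fourth-order nonlinear parabolic equations}, arXiv:2308.08398.
\bibitem{OR} W. S. O\.za\'nski and J. C. Robinson, \emph{Partial regularity for a surface growth model}, SIAM J. Math. Anal. 51 (2019), 228--255.
\bibitem{RLH} M. Raible, S. J. Linz and P. H\"anggi, \emph{Amorphous thin film growth: minimal deposition equation}, Phys. Rev. E 62 (2000), 1691--1705.
\bibitem{Ste} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.
\bibitem{SW} O. Stein and M. Winkler, \emph{Amorphous molecular beam epitaxy: global solutions and absorbing sets}, European J. Appl. Math. 16 (2005), 767--798.
\bibitem{Win} M. Winkler, \emph{Global solutions in higher dimensions to a fourth-order parabolic equation modeling epitaxial thin-film growth}, Z. Angew. Math. Phys. 62 (2011), 575--608.
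\end{thebibliography}
\end{document}
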